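# A short proof of the sharp hypergeometric–binomial density ratio bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dümbgen, Samworth and Wellner proved that if $n-1\le N/2$, each probability of $\mathrm{Hyp}(N,L,n)$ is at most $(1-1/N)^{-(n-1)}$ times the corresponding probability of $\mathrm{Bin}(n,L/N)$. This constant is sharp. We give a one-page proof that sorts the factors of the ratio and applies the AM–GM inequality once. It uses no form of Stirling's formula and does not locate the maximum of the ratio.

## 1. The theorem and earlier work

Write $[a]_j=a(a-1)\cdots(a-j+1)$ and $[a]_0=1$. For probability measures $Q$ and $P$, put
$$
\rho(Q,P)=\sup_A\frac{Q(A)}{P(A)},\qquad d_{\rm TV}(Q,P)=\sup_A|Q(A)-P(A)|,
$$
with the conventions $0/0=0$ and $0^0=1$. For discrete distributions, $\rho$ is the supremum of the ratios of point probabilities.

An urn contains $N$ balls, $L$ of them black. The number of black balls in $n$ draws has law $\mathrm{Hyp}(N,L,n)$ without replacement, and law $\mathrm{Bin}(n,L/N)$ with replacement. The following is the first main result of Dümbgen, Samworth and Wellner [2, Theorem 2]. Theorem numbers from [2] refer to the arXiv version.

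**Theorem 1.** *Let $N,L,n$ be integers with $1\le n\le N$, $n-1\le N/2$ and $0\le L\le N$. Put $Q=\mathrm{Hyp}(N,L,n)$ and $P=\mathrm{Bin}(n,L/N)$. Then*
$$
\rho(Q,P)\le\rho\bigl(\mathrm{Hyp}(N,1,n),\mathrm{Bin}(n,1/N)\bigr)
=\Bigl(1-\frac1N\Bigr)^{-(n-1)}\le\Bigl(1-\frac{n-1}N\Bigr)^{-1}.
$$
*Moreover, with $w=1-[L]_n/[N]_n-[N-L]_n/[N]_n$,*
$$
d_{\rm TV}(Q,P)\le w\Bigl(1-\Bigl(1-\frac1N\Bigr)^{n-1}\Bigr)\le w\,\frac{n-1}N .
$$

**Related results.** Diaconis and Freedman [1] proved $d_{\rm TV}(Q,P)\le 2n/N$. By Stein's method, Holmes [5] obtained the bound $(n-1)/(N-1)$, and Ehm [3] obtained a smaller bound for $n\le\min(L,N-L)$. Relative entropy bounds are given in [4, 6]. Ye, Bergh and Datta [8] recently proved that marginals of exchangeable laws are dominated by suitable mixtures of product laws, with error of order $n/N$ on a fixed alphabet. None of these results gives the sharp ratio bound.

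**The previous proof.** The only earlier proof of Theorem 1 that I know is the one in [2]. It first finds the point $k$ at which the ratio is largest, and settles the cases $k=1$ and $n=4$ directly. For $n\ge5$ it estimates three falling factorials using a two-sided Stirling bound, which it derives from Binet's integral formula. Further logarithmic inequalities produce an error term, which is bounded separately for $k=2$ and $k\ge3$.

**What is new.** Section 2 proves Theorem 1 in full without quoting any external result. The product formula, the easy boundary cases and the deduction of the total variation bound are as in [2]. The rest of the argument of [2], including its gamma function estimates, is replaced by Steps 1–3 below. The count in Step 1 is familiar from the Rayleigh–Beatty theorem on complementary sequences.

The proof also shows that the two weaker bounds in Theorem 1 hold for all $n\le N$ (Section 3). An appendix, not needed for Theorem 1, gives short proofs of the other two theorems of [2].

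## 2. Proof of Theorem 1

If $n=1$ or $L\in\{0,N\}$, then $Q=P$. So assume $n\ge2$ and $1\le L\le N-1$, and put
$$
M=N-L,\qquad \delta=\frac{n-1}{N},\qquad R=\Bigl(1-\frac1N\Bigr)^{-(n-1)}.
$$
For $0\le k\le n$, the ratio of point probabilities is
$$
r(k)=\frac{Q(\{k\})}{P(\{k\})}=\frac{[L]_k}{L^k}\cdot\frac{[M]_{n-k}}{M^{n-k}}\cdot\frac{N^n}{[N]_n}.
$$
For $L=1$ we have $Q(\{1\})=n/N$ and $P(\{1\})=(n/N)(1-1/N)^{n-1}$, so $r(1)=R$. We must show that $r(k)\le R$ for all $L$ and $k$.

The number $r(n)=\prod_{i=0}^{n-1}\frac{1-i/L}{1-i/N}$ is either zero or a product of factors in $(0,1]$. Hence $r(n)\le1$, and likewise $r(0)\le1$.

Now let $1\le k\le n-1$ and $r(k)>0$. Put $a=k-1$, $b=n-k-1$ and $m=a+b=n-2$. Sort the $m$ fractions
$$
\frac1L,\dots,\frac aL,\qquad \frac1M,\dots,\frac bM,
$$
keeping repetitions, as $x_1\le\dots\le x_m$. They are all less than $1$, because $r(k)>0$. Then
$$
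r(k)=\frac1{1-\delta}\prod_{s=1}^m\frac{1-x_s}{1-s/N}. \tag{1}
$$

If $a=0$ or $b=0$, then $x_s$ equals $s/M$ or $s/L$, so $x_s\ge s/(N-1)$. Thus (1) is at most its value for $L=k=1$, which is $R$. It remains to treat $a,b\ge1$.

**Step 1: $x_s\ge s/N$.** At most $Lx+Mx=Nx$ of the fractions are less than or equal to a given $x>0$. Taking $x=x_s$ gives $s\le Nx_s$. Consequently,
$$
\frac{1-x_s}{1-s/N}=1-\frac{x_s-s/N}{1-s/N}\le e^{-(x_s-s/N)},
$$
and (1) gives
$$
\log r(k)\le-\log(1-\delta)-\frac TN,\qquad\text{where } T=\sum_{s=1}^m(Nx_s-s). \tag{2}
$$

**Step 2: $T\ge(2m+1)/5$.** Summing the arithmetic progressions and using $N=L+M$, we get
$$
2T=\frac NL\,a(a+1)+\frac NM\,b(b+1)-m(m+1)=\frac ML\,a(a+1)+\frac LM\,b(b+1)-2ab.
$$
Put $u=ab$, so that $(a+1)(b+1)=u+m+1$. The AM–GM inequality eliminates $L$ and $M$:
$$
T\ge\sqrt{u(u+m+1)}-u .
$$
Since $a,b\ge1$, we have $m\ge2$ and $u\ge a+b-1=m-1$. Therefore
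$$
u(u+m+1)-\Bigl(u+\frac{2m+1}5\Bigr)^2=\frac{5u(m+3)-(2m+1)^2}{25}\ge\frac{(m-2)(m+8)}{25}\ge0,
$$
which proves the claim.

**Step 3: using $\delta\le1/2$.** The function $(-\log(1-\delta)-\delta)/\delta^2=\frac12+\frac\delta3+\cdots$ is increasing. Its value at $1/2$ is $4\log2-2<4/5$, so
$$
-\log(1-\delta)<\delta+\frac45\delta^2 .
$$
By Step 2, the identity $2m+1=2N\delta-1$, and $2\delta\le1$,
$$
\frac TN\ \ge\ 2\delta\cdot\frac{2N\delta-1}{5N}=\frac45\delta^2-\frac{2\delta}{5N}.
$$
Substituting both estimates in (2) gives
$$
\log r(k)<\delta+\frac{2\delta}{5N}<(n-1)\Bigl(\frac1N+\frac1{2N^2}\Bigr)<\log R .
$$
Hence $\rho(Q,P)\le R$, with equality for $L=1$.

**The remaining assertions.** Since $r(0),r(n)\le1$ and $w=Q(\{1,\dots,n-1\})$,
$$
d_{\rm TV}(Q,P)=\sum_{k:\,r(k)>1}Q(\{k\})\Bigl(1-\frac1{r(k)}\Bigr)\le w\Bigl(1-\frac1{\rho(Q,P)}\Bigr). \tag{3}
$$
Finally, Bernoulli's inequality gives $1/R\ge1-\delta$. Together with $\rho(Q,P)\le R$ and (3), this proves everything. ∎

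## 3. Two by-products

**Corollary 2.** *For all integers $1\le n\le N$ and $0\le L\le N$,*
$$
\rho(Q,P)\le\Bigl(1-\frac{n-1}N\Bigr)^{-1}\qquad\text{and}\qquad d_{\rm TV}(Q,P)\le w\,\frac{n-1}N .
$$

*Proof.* The hypothesis $\delta\le1/2$ was used only in Step 3, and the count in Step 1 also applies when $ab=0$. So every factor under the product sign in (1) is at most $1$. Together with $r(0),r(n)\le1$, this gives the first bound, and (3) gives the second. ∎

The sharp bound does need a restriction on $n$. For $N=n=4$ and $L=2$, we have $\rho(Q,P)=8/3>64/27=R$.

**Equality.** If $3\le n\le N/2+1$, then $\rho(Q,P)=R$ exactly when $L\in\{1,N-1\}$. Indeed, the inequality in Step 3 is strict. When $ab=0$ and $2\le L\le N-2$, the inequality $x_s\ge s/(N-1)$ is strict as well.

## Appendix. The Poisson and gamma theorems

The other two theorems of [2] can also be proved without Binet's formula. In both proofs the maximisation of the ratio follows [2]. We then write the maximum as an integral and estimate that integral directly.

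For $x>0$, let
$$
\varepsilon(x)=\Bigl(x+\frac12\Bigr)\log\Bigl(1+\frac1x\Bigr)-1=\sum_{i\ge1}\frac{(2x+1)^{-2i}}{2i+1}>0 .
$$
As in Robbins [7], bound the series below by its first term and above by a geometric series. This gives
$$
\frac1{12x+1}-\frac1{12(x+1)+1}<\varepsilon(x)<\frac1{12x}-\frac1{12(x+1)}\qquad(x\ge1). \tag{4}
$$

**Theorem A** ([2, Theorem 3]). *For $n\ge1$, the function $\Lambda(p)=\log\rho(\mathrm{Bin}(n,p),\mathrm{Poiss}(np))$ is continuous and strictly increasing on $[0,1)$, with $\Lambda(0)=0$. Put $D(p)=\Lambda(p)+\frac12\log(1-p)$. For $0<p<1$ and $k=\lceil np\rceil$,*
$$
\Lambda(p)<-\log(1-p),\qquad \Lambda(p)<-\tfrac12\log(1-k/n),
$$
$$
-\frac1{12(n-k)(n-k+1)}<D(p)+\frac{k-1}{12n(n-k+1)}<\frac1{8(n-k)+6}. \tag{5}
$$
*For $k=n$, the second bound on $\Lambda$ is read as $+\infty$, and the lower bound in (5) as $-\infty$.*

*Proof.* The log ratio at $j\in\{0,\dots,n\}$ is $\log([n]_j/n^j)+np+(n-j)\log(1-p)$. Its increment from $j$ to $j+1$ is $\log\frac{1-j/n}{1-p}$, so it is largest at $j=k$. As a maximum of finitely many continuous functions, $\Lambda$ is continuous. Also $\Lambda(0)=0$, and $\Lambda'(p)=(k-np)/(1-p)$ when $np\notin\mathbb Z$. Writing $\{t\}$ for the fractional part, we obtain
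$$
\Lambda(p)=\int_0^{np}\frac{1-\{t\}}{n-t}\,dt,\qquad D(p)=\int_0^{np}\frac{1/2-\{t\}}{n-t}\,dt .
$$
The first formula shows that $\Lambda$ is strictly increasing and that $\Lambda(p)<-\log(1-p)$.

In the second formula, the interval $[n-x-1,n-x]$ contributes $-\varepsilon(x)$ for $x=1,\dots,n-1$. On each unit interval, the integrand is positive on the first half and negative on the second. For $k<n$, these facts and (4) give
$$
D(p)\ge D(k/n)=-\sum_{x=n-k}^{n-1}\varepsilon(x)>\frac1{12n}-\frac1{12(n-k)} .
$$
This is the lower bound in (5). Since $D(k/n)<0$, we also get $\Lambda(p)\le\Lambda(k/n)<-\frac12\log(1-k/n)$.

For the upper bound in (5), put $z=n-k+1\ge1$. By (4),
$$
D\Bigl(\frac{k-1}n\Bigr)\le\frac1{12n+1}-\frac1{12z+1}<-\frac{k-1}{12nz}+\frac1{144z^2}.
$$
For $0\le t\le\frac12$ we have $\frac1{z-t}\le\frac1z+\frac t{z^2}+\frac{2t^2}{z^3}$, so
$$
D(p)-D\Bigl(\frac{k-1}n\Bigr)\le\int_0^{1/2}\frac{1/2-t}{z-t}\,dt\le\frac1{8z}+\frac1{48z^2}+\frac1{96z^3}.
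$$
Adding these estimates yields
$$
D(p)+\frac{k-1}{12nz}<\frac1{8z}+\frac1{36z^2}+\frac1{96z^3}<\frac1{8z}+\frac1{32z^2}+\frac1{128z^3}<\frac1{8z-2}.\qquad∎
$$

**Theorem B** ([2, Theorem 4]). *Let $a>0$, $b>1$ and $Q=\mathrm{Beta}(a,b)$. Let $P_c$ be the gamma law with shape $a$ and rate $c>0$. Then $\rho(Q,P_c)$ is smallest at $c=a+b-1$. For $c\in\{a+b-1,\,a+b\}$ and $\eta=1-(b-1)/c$,*
$$
\rho(Q,P_c)\le(1-\eta)^{-1/2},\qquad d_{\rm TV}(Q,P_c)\le1-\sqrt{1-\eta}<\frac{\eta}{2-\eta}.
$$

*Proof.* Put $u=b-1$, $v=a+b-1$ and $G=\log\Gamma(v+1)-\log\Gamma(u+1)$. Taking the supremum of the log density ratio gives
$$
F(c):=\log\rho(Q,P_c)=G-a\log c+\max_{0\le x<1}\bigl(u\log(1-x)+cx\bigr).
$$
For $c\le u$ the maximum is at $x=0$, so $F$ is decreasing there. For $c\ge u$ it is at $x=1-u/c$, so $F(c)=G-v\log c+u\log u+c-u$. Hence $F$ is smallest at $c=v$.

The digamma function $\psi(t)=(\log\Gamma)'(t)=-\gamma+\sum_{j\ge0}\bigl(\frac1{j+1}-\frac1{j+t}\bigr)$ is concave for $t>0$, term by term. Therefore
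$$
\psi(t+1)-\frac1{2t}=\frac{\psi(t)+\psi(t+1)}2\le\int_t^{t+1}\psi(y)\,dy=\log t .
$$
It follows that
$$
F(v)=\int_u^v\bigl(\psi(t+1)-\log t\bigr)\,dt\le\frac12\log\frac vu,
$$
and then that
$$
F(v+1)=F(v)+\frac12\log\frac{v+1}v-\varepsilon(v)<\frac12\log\frac{v+1}u .
$$
These are the two ratio bounds. The rest follows from $d_{\rm TV}\le1-1/\rho$, proved as in (3), and from $1-\sqrt{1-\eta}=\eta/(1+\sqrt{1-\eta})<\eta/(2-\eta)$. ∎
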